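\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Zero-free parabolas for the independence polynomial]{A Christoffel-Darboux type identity and zero-free parabolas for the independence polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use a Christoffel-Darboux type identity to extend the Chudnovsky-Seymour theorem to arbitrary graphs with complex vertex weights. The resulting zero-free parabola has the optimal order of width, and for claw-free graphs we find the exact width. This characterizes the graph classes whose multivariate independence polynomials have a common zero-free neighbourhood of $[0,\infty)$, and settles a problem left open by Jerrum and Patel. A second application concerns graphs with no induced subdivided claw.
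\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with complex vertex weights $\bx=(x_v)_{v\in V}$. Its multivariate independence polynomial is
\[
I(G,\bx)=\sum_{X\text{ independent}}\bx^X,\qquad\text{where } \bx^X=\prod_{v\in X}x_v .
\]
When all weights are equal to $x$, we get the usual independence polynomial $I(G,x)$.
\medskip

Heilmann and Lieb \cite{HL} proved that $I(G,x)$ is real-rooted for line graphs, and Chudnovsky and Seymour \cite{CS} extended this to claw-free graphs. The same holds with positive vertex weights \cite{Eng,LR}. Bencs \cite{Ben} found Christoffel-Darboux type identities for $I(G,x)$, with sums running over the connected induced bipartite subgraphs, and deduced the Chudnovsky-Seymour theorem from them. In \cite{BenT} he obtained a zero-free sector for fork-free graphs of bounded degree.

In these results all weights have the same argument. When the weights vary independently, the natural regions are the parabolas
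\[
\Pi(r)=\{w^2:|\Im w|<r\}=\{z:(\Im z)^2<4r^2(\Re z+r^2)\},
\]
which are open neighbourhoods of $[0,\infty)$. Call a set $\Omega\subseteq\mathbb C$ \emph{zero-free} for $G$ if $I(G,\bx)\ne0$ for all $\bx\in\Omega^V$. Let $S_{i,j,\ell}$ be the subdivided claw with legs of lengths $i,j,\ell$; a graph is $S_{i,j,\ell}$-free if it has no induced copy of it. A clique is \emph{simplicial} if, for each of its vertices, the neighbours outside the clique form a clique. Extending a result of Lebowitz, Ruelle and Speer \cite{LRS} on line graphs, Jerrum and Patel proved the following.

\begin{Th}[\cite{JP}]\label{JP}
Let $G$ be claw-free with clique number at most $\omega$, and assume that every component of $G$ has a simplicial clique. Then $\Pi(1/(2\sqrt\omega))$ is zero-free for $G$.
\end{Th}

They left open whether all claw-free graphs of bounded degree, or more generally all $S_{1,1,\ell}$-free graphs of bounded degree, have a common open zero-free set containing $[0,\infty)$. For $S_{1,2,2}$-free graphs they showed that there is none. Our goal is to prove a parabola theorem for every graph, and to decide this question for every class of graphs.
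\medskip

We identify an induced subgraph with its vertex set, and write $I(U,\bx)$ for $I(G[U],\bx)$. For $X\subseteq V$ let $N(X)$ be the set of vertices having a neighbour in $X$, and let $N[X]=X\cup N(X)$. Let $\B$ be the family of non-empty connected induced bipartite subgraphs of $G$. A \emph{pair} $(C,U)$ consists of a graph $C\in\B$ and a set $U\subseteq V\setminus C$, and we put
\[
\B(C,U)=\{H\in\B: C\subseteq H\subseteq C\cup U\}.
\]
The \emph{imbalance} of a non-empty graph $G$ is the largest difference between the sizes of the two colour classes of a member of $\B$. It equals $1$ exactly when $G$ is claw-free. We write $\bw^2=(w_v^2)_{v\in V}$.

Our tool is the following identity.

\begin{Th}\label{CD}
Let $(C,U)$ be a pair, and let $A,B$ be the colour classes of $C$. For $H\in\B(C,U)$ let $A(H)\supseteq A$ and $B(H)\supseteq B$ be the colour classes of $H$. Then
\begin{multline*}
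I(U\setminus N(A),\bx)\,I(U\setminus N(B),\by)\\
=\sum_{H\in\B(C,U)}\bx^{A(H)\setminus A}\,\by^{B(H)\setminus B}\,I(U\setminus N[H],\bx)\,I(U\setminus N[H],\by).
\end{multline*}
\end{Th}

The case $C=\{u\}$, $U=V-u$ gives the formula of \cite{Ben} for $I(G,x)I(G-u,y)-I(G-u,x)I(G,y)$, and the proof uses the same bijection. Other multivariate identities of this kind appear in \cite{KSV}. Allowing an arbitrary root $C$ is what makes an induction possible, and it leads to our main result.

\begin{Th}\label{main}
Let $G$ be a graph of imbalance $k$. Let $\bw\in\mathbb C^V$ and $\tau\ge0$ satisfy
\begin{equation}\label{tau}
\sum_{v\in N[u]}(\Im w_v)^2\le\tau^2\qquad\text{for every }u\in V.
\end{equation}
Then $I(G,e^{i\alpha}\bw^2)\neq0$ for every real $\alpha$ with
\[
\frac{|\alpha|}{\pi}+1280\,\tau<\frac1k .
\]
\end{Th}

For $k=1$ and $\tau=0$ this is the weighted Chudnovsky-Seymour theorem. The whole case $\tau=0$ follows from the argument of Bencs, so the new content is the case $\tau>0$. The constant $1280$ has not been optimized, but the order of magnitude is best possible. To state this, let $r(G)$ be the largest $r$ for which $\Pi(r)$ is zero-free for $G$.

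\begin{Th}\label{width}
If $G$ has imbalance $k$ and maximum degree at most $\Delta$, then
\[
\frac1{640\,k\sqrt{\Delta+1}}\le r(G)\le\sin\frac{\pi}{k+1}.
\]
For all $k\ge1$ and $\Delta\ge3$ there is such a graph with $r(G)\le 9/(k\sqrt{\Delta+1})$.
\end{Th}

Thus $r(G)$ has order $1/k$ for every single graph of bounded degree. We also get a complete answer to the question above.

\begin{Cor}\label{classes}
For any class $\mathcal G$ of graphs the following are equivalent.
\begin{enumerate}
\item[(a)] Some open set containing $[0,\infty)$ is zero-free for all $G\in\mathcal G$.
\item[(b)] Some parabola $\Pi(r)$ with $r>0$ is zero-free for all $G\in\mathcal G$.
\item[(c)] The maximum degree and the imbalance are bounded on $\mathcal G$.
\end{enumerate}
For all $\ell$ and $\Delta$, these conditions hold for the $S_{1,1,\ell}$-free graphs of maximum degree at most $\Delta$.
\end{Cor}

For claw-free graphs there is an exact statement, which needs no simplicial clique. We derive it from G\aa rding's theory of hyperbolic polynomials; the hyperbolicity cones of independence polynomials were studied by Amini \cite{Am}.

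\begin{Th}\label{claw}
Let $G$ be claw-free, $\bt\in[0,\infty)^V$ and $|\alpha|<\pi$. The following are equivalent.
\begin{enumerate}
\item[(a)] $I(G,e^{i\alpha}\bw^2)\ne0$ whenever $|\Im w_v|\le t_v\cos(\alpha/2)$ for all $v$.
\item[(b)] $I(G,-s\,\bt^2)\ne0$ for $0\le s\le1$.
\end{enumerate}
In particular, $-r(G)^2$ is the largest root of $I(G,x)$.
\end{Th}

When a longer claw is excluded, the imbalance is no longer bounded. The main theorem of \cite{JP} says that for $S_{\ell,\ell,\ell}$-free graphs of maximum degree $\Delta$ the roots of $I(G,x)$ still avoid a neighbourhood of $[0,\infty)$. At a large modulus $\rho$, the region given there has angular width of order $\rho^{-\kappa}$, where
\[
\kappa=1+\Delta\frac{(\Delta-1)^{2\ell}-1}{\Delta-2}.
\]
We show that for each $\ell\ge2$ the true exponent is linear in $\Delta$.

\begin{Th}\label{long}
\textup{(a)} For $\ell\ge1$ and $\Delta\ge3$ there is a $c>0$ with the following property. If $G$ is $S_{\ell,\ell,\ell}$-free with maximum degree at most $\Delta$, and $\rho\ge1$, then $I(G,\bx)\ne0$ whenever
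\[
0<|x_v|\le\rho\quad\text{and}\quad|\arg x_v|\le c\rho^{-(\ell+1)\Delta}\qquad\text{for all }v.
\]
\textup{(b)} For $\Delta\ge12$ there are $S_{1,2,2}$-free graphs $G$ of maximum degree at most $\Delta$ and roots $z$ of $I(G,x)$ such that $|z|$ is arbitrarily large and $0<\arg z\le4|z|^{-(\Delta-11)/4}$.
\end{Th}

So the neighbourhood of Jerrum and Patel cannot be replaced by a sector when $\ell\ge2$ and $\Delta\ge12$, nor by a half-strip when $\ell\ge2$ and $\Delta\ge16$. We do not determine the exact exponent.

The proofs of Theorem~\ref{main} and Theorem~\ref{long}(a) share one idea. For $\by=\overline{\bx}$, the absolute values of the terms in Theorem~\ref{CD} define a random bipartite graph, and we prove by induction that its expected total phase is small. Exploring a component of the union of two independent sets is familiar from disagreement percolation \cite{BS}, and it is used in \cite{Jer,JP}. In our setting the probability measure is built from the complex weights themselves.

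Section 2 contains the proof of Theorem~\ref{CD} and its first consequences. Theorem~\ref{claw} is proved in Section 3. Theorems~\ref{main} and \ref{width} and Corollary~\ref{classes} are proved in Section 4, and Theorem~\ref{long} in Section 5.

\section{Proof of the Christoffel-Darboux identity}

\begin{proof}[Proof of Theorem~\ref{CD}]
The left hand side is the sum of $\bx^{X\setminus A}\by^{Y\setminus B}$ over all independent sets $X,Y$ with $A\subseteq X\subseteq A\cup U$ and $B\subseteq Y\subseteq B\cup U$. Let $H$ be the component of $G[X\cup Y]$ containing $C$. The vertices of $X\cap Y$ lie outside $C$ and are isolated in $G[X\cup Y]$, so $H$ avoids them. Hence $H\in\B(C,U)$, with $A(H)=X\cap H$ and $B(H)=Y\cap H$. The sets $X\setminus H$ and $Y\setminus H$ are independent subsets of $U\setminus N[H]$. Conversely, any $H\in\B(C,U)$ and any two independent subsets of $U\setminus N[H]$ arise in this way from exactly one $(X,Y)$.
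\end{proof}

From now on we write $Z(U)=I(U,\bx)$ when the weights are fixed. The first lemma is the argument of \cite{Ben}, with a general $k$ in place of $1$.

\begin{Lem}\label{sector}
If $G$ has imbalance at most $k$, $\boldsymbol\lambda\in[0,\infty)^V$ and $|\alpha|<\pi/k$, then $I(G,e^{i\alpha}\boldsymbol\lambda)\ne0$.
\end{Lem}

\begin{proof}
Take a counterexample with the fewest vertices, and let $\bx=e^{i\alpha}\boldsymbol\lambda$. All $\lambda_v$ are positive, and we may assume $\alpha>0$. Apply Theorem~\ref{CD} with $C=A=\{u\}$, $U=V-u$ and $\by=\overline\bx$, and multiply by $x_u$. Since $0=Z(V)=Z(V-u)+x_uZ(V\setminus N[u])$, the left hand side is the real number $-|Z(V-u)|^2$. Summing the imaginary parts over $u$ gives
\[
0=\sum_{H\in\B}\boldsymbol\lambda^H\,d(H)\sin(\alpha d(H))\,|Z(V\setminus N[H])|^2,
\]
where $d(H)\in\{0,\dots,k\}$ is the difference between the sizes of the colour classes of $H$. All terms are non-negative, and by minimality those with $|H|=1$ are positive. This is a contradiction.
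\end{proof}

Next fix non-zero complex weights $\bx$. For a pair $\sigma=(C,U)$, where $C$ has colour classes $A,B$, and for $H\in\B(\sigma)$, define
\begin{gather*}
W_\sigma(H)=|\bx^{H\setminus C}|\,|Z(U\setminus N[H])|^2,\qquad M(\sigma)=\sum_{H\in\B(\sigma)}W_\sigma(H),\\
F(\sigma)=Z(U\setminus N(A))\,\overline{Z(U\setminus N(B))}.
\end{gather*}
Put $\delta_v=\bigl|x_v/|x_v|-1\bigr|$. Theorem~\ref{CD} with $\by=\overline\bx$ and the triangle inequality give
\begin{equation}\label{FM}
|F(\sigma)|\le M(\sigma),\qquad |F(\sigma)-M(\sigma)|\le\sum_{H\in\B(\sigma)}W_\sigma(H)\sum_{v\in H\setminus C}\delta_v .
\end{equation}
Call $\sigma$ \emph{good} if $|F(\sigma)-M(\sigma)|\le M(\sigma)/2$. This does not depend on the order of $A$ and $B$. A good pair satisfies
\begin{equation}\label{good}
|F(\sigma)|\le M(\sigma)\le2|F(\sigma)|.
\end{equation}
A pair with $M(\sigma)=0$ is good. If $M(\sigma)>0$, choose $H\in\B(\sigma)$ at random with probability $W_\sigma(H)/M(\sigma)$. By \eqref{FM}, the pair $\sigma$ is good as soon as
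\begin{equation}\label{goal}
\E\sum_{v\in H\setminus C}\delta_v\le\frac12 .
\end{equation}

We say that a pair $\sigma'=(C',U')$ \emph{refines} $\sigma$ if $C'\in\B(\sigma)$, $U'\subseteq U$ and $U\setminus U'\subseteq N[C']$. In this case $\B(\sigma')\subseteq\B(\sigma)$, and
\begin{equation}\label{refine}
W_\sigma(H)=|\bx^{C'\setminus C}|\,W_{\sigma'}(H)\qquad\text{for }H\in\B(\sigma').
\end{equation}

\begin{Lem}\label{nonzero}
If $\Re x_v>-1/2$ for all $v$, and all pairs of the form $(\{u\},U)$ are good, then $I(G,\bx)\ne0$.
\end{Lem}

\begin{proof}
We show by induction on the size that $Z$ is non-zero on every subset of $V$. We have $Z(\emptyset)=1$. Let $u\notin U$ and $\sigma=(\{u\},U)$. Then
\[
\Re F(\sigma)\ge M(\sigma)/2\ge W_\sigma(\{u\})/2=|Z(U\setminus N(u))|^2/2.
\]
As $Z(U+u)=Z(U)+x_uZ(U\setminus N(u))$, it follows that
\[
\Re\Bigl(Z(U+u)\overline{Z(U\setminus N(u))}\Bigr)\ge\Bigl(\frac12+\Re x_u\Bigr)|Z(U\setminus N(u))|^2>0.\qedhere
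\]
\end{proof}

\section{Claw-free graphs}

A real homogeneous polynomial $h$ is \emph{hyperbolic} with respect to a real vector $e$ if $h(e)\ne0$ and $z\mapsto h(\xi+ze)$ has only real roots for every real vector $\xi$. G\aa rding \cite{Gar} proved that in this case the component $\Gamma$ of $e$ in the real set $\{h\ne0\}$ is a convex cone, and that $h$ is hyperbolic with respect to every $\eta\in\Gamma$. In particular, $h(\xi+i\eta)\ne0$ for real $\xi$ and $\eta\in\Gamma$.

\begin{proof}[Proof of Theorem~\ref{claw}]
Taking $\bw=i\sqrt s\,e^{-i\alpha/2}\bt$ shows that (a) implies (b).

Assume (b), and consider the homogeneous polynomial
\[
h(z,\bw)=z^{2|V|}I(G,-\bw^2/z^2).
\]
Every member of $\B$ is a path or an even cycle, so Lemma~\ref{sector} applies with $k=1$. If $z$ is not real, then $-1/z^2\notin(-\infty,0]$, and so $h(z,\bw)\ne0$ for real $\bw$. Thus $h$ is hyperbolic with respect to $(1,\mathbf 0)$.

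By (b), $h$ has no zero on the segment from $(1,\mathbf0)$ to $(1,(\pm t_v)_v)$, for any choice of the signs. By convexity, $\Gamma$ contains every real point $(1,\eta)$ with $|\eta_v|\le t_v$ for all $v$. Now let $z=ie^{-i\alpha/2}$, and let $\bw$ be as in (a). Since $\Im z=\cos(\alpha/2)>0$, the imaginary part of $(z,\bw)$ lies in $\Gamma$. Therefore
\[
0\ne h(z,\bw)=z^{2|V|}I(G,e^{i\alpha}\bw^2).
\]
The last assertion is the case where $\alpha=0$ and $\bt$ is constant.
\end{proof}

\section{Graphs of given imbalance}

The main step is the case $\alpha=0$ of Theorem~\ref{main}.

\begin{Prop}\label{tube}
If $G$ has imbalance at most $k$, and \eqref{tau} holds with $\tau\le1/(640k)$, then $I(G,\bw^2)\ne0$.
\end{Prop}

We prepare the proof with two combinatorial lemmas, in which $G$, $k$ and $\bw$ are as in the proposition. Put $t_v=|\Im w_v|$. For $H\in\B$ let $D(H)$ be the set of vertices $v\notin H$ with $H+v\in\B$.

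\begin{Lem}\label{leaves}
Let $H\in\B$. Every spanning tree of $H$ has at most $2k$ leaves, and
\[
\sum_{v\in D(H)}t_v^2\le2k\tau^2 .
\]
\end{Lem}

\begin{proof}
For the first claim we may assume $|H|\ge3$. Let $A,B$ be the colour classes, and let $L_A,L_B$ be the sets of leaves in them. Both $H-L_A$ and $H-L_B$ belong to $\B$. So $|B|-|A|+|L_A|\le k$ and $|A|-|B|+|L_B|\le k$, and we add these inequalities.

Let $J$ be a maximal independent subset of $D(H)$. Then $H\cup J\in\B$ has a spanning tree in which all vertices of $J$ are leaves, so $|J|\le2k$. Since $D(H)\subseteq N[J]$, the second claim follows from \eqref{tau}.
\end{proof}

Fix a linear order on $V$ and a pair $\sigma=(C,U)$. We reveal a graph $H\in\B(\sigma)$ by the following \emph{search}. It maintains a pair $(C',U')$, which is initially $(C,U)$. In one step it \emph{processes} a vertex $z\in C'$ that has not been processed before. The elements of $S=H\cap U'\cap N(z)$ are declared to be the \emph{children} of $z$, and the pair is replaced by
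\[
(C'\cup S,\ U'\setminus N(z)).
\]
If $|S|=1$, then the element of $S$ is processed next. Otherwise, and also in the first step, we take the least unprocessed vertex of the current $C'$. When no such vertex remains, we have $C'=H$, because $H$ is connected.

Suppose that some initial sequence of steps leads to the pair $\sigma'$. By induction on the number of steps, $\sigma'$ refines $\sigma$, and the graphs whose search begins with these steps are exactly the members of $\B(\sigma')$.

A vertex $v\in H\setminus C$ is \emph{plain} if it is the only child of its parent, and at the moment when $v$ is found, the parent is its only neighbour in $C'$. A \emph{run} is a maximal sequence $v_0,\dots,v_j$ of plain vertices in which each vertex after $v_0$ is the child of the previous one. The runs partition the plain vertices, and the vertices of a run are found in consecutive steps.

\begin{Lem}\label{runs}
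There are at most $14k$ runs, and at most $14k$ vertices of $H\setminus C$ are not plain.
\end{Lem}

\begin{proof}
Let $H/C$ be obtained by contracting $C$ to a vertex $c$. Root a spanning tree of $H/C$ at $c$, and let $n(z)$ be the number of children of $z$ in it. The tree lifts to a spanning tree of $H$, so it has at most $2k$ leaves other than $c$. Hence
\begin{equation}\label{excess}
\sum_z\max(n(z)-1,0)\le2k-1 .
\end{equation}
Let $Y_1$ consist of the vertices of $H\setminus C$ whose parent in the search lies in $C$ or has at least two children. Applying \eqref{excess} to the tree built by the search, we get $|Y_1|\le1+2(2k-1)\le4k$.

Let $Y_2$ consist of the other vertices of $H\setminus C$ that have a neighbour in $C\cup Y_1$. Choose one edge from each of them to $\{c\}\cup Y_1$, and extend this forest to a spanning tree of $H/C$. Then $|Y_2|$ is at most the sum of the degrees of the vertices of $\{c\}\cup Y_1$ in this tree. By \eqref{excess}, $|Y_2|\le2k+2|Y_1|\le10k$.

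Suppose that $v\in H\setminus(C\cup Y_1)$ is not plain. When $v$ is found, it has a neighbour $z'\in C'$ other than its parent. This $z'$ has not been processed, since $v$ is still in $U'$. An only child is processed immediately after it is found, so $z'\in C\cup Y_1$, and $v\in Y_2$. Thus all non-plain vertices lie in $Y_1\cup Y_2$.

Finally, assign to a run its first vertex $v_0$ if the parent of $v_0$ is in $C$. Otherwise assign to it the parent of $v_0$, which is not plain and has no other child. This is an injection from the runs to $Y_1\cup Y_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tube}]
Vertices of weight zero can be deleted. Put $\bx=\bw^2$, $s_v=|w_v|$ and $\varepsilon_v=t_v/s_v$. Then $\delta_v=2\varepsilon_v$ and $\Re x_v\ge-\tau^2>-1/2$. By Lemma~\ref{nonzero} it is enough to prove that every pair $\sigma=(C,U)$ is good. We use induction on $|U|$, and we may assume $M(\sigma)>0$. By \eqref{goal}, our task is to show that
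\begin{equation}\label{task}
\E\sum_{v\in H\setminus C}\varepsilon_v\le\frac14 .
\end{equation}
This is trivial when $U=\emptyset$.

\medskip\noindent\emph{Step 1: the sum of squares.} We claim that
\begin{equation}\label{squares}
\E\sum_{v\in H\setminus C}\varepsilon_v^2\le8k\tau^2 .
\end{equation}
For $v\in H\setminus C$ let $H_0$ be the component of $H-v$ containing $C$. Then $H_0\in\B(\sigma)$ and $v\in D(H_0)\cap U$. The graphs $H$ which give a prescribed $(H_0,v)$ are the members of $\B(\sigma_0)$, where
\[
\sigma_0=(H_0+v,U_0),\qquad U_0=U\setminus N[H_0].
\]
The pair $\sigma_0$ refines $\sigma$, and it is good because $v\in U\setminus U_0$. Hence
\[
|Z(U_0\setminus N(v))|^2\le M(\sigma_0)\le2|Z(U_0)|\,|Z(U_0\setminus N(v))|,
\]
which gives $M(\sigma_0)\le4|Z(U_0)|^2$. By \eqref{refine}, the total $W_\sigma$-weight of $\B(\sigma_0)$ is at most $4s_v^2W_\sigma(H_0)$. Multiply by $\varepsilon_v^2$ and sum over $v$ and $H_0$. Lemma~\ref{leaves} now gives \eqref{squares}.

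\medskip\noindent\emph{Step 2: one run.} Condition on an initial sequence of steps, of positive probability, whose last step finds the first vertex $v_0$ of a run. Whether a vertex is the first one of a run is known when it is found. Let $\sigma'=(C',U')$ be the current pair, and let $A',B'$ be the colour classes of $C'$. The conditional law of $H$ is $W_{\sigma'}/M(\sigma')$. Since $|U'|<|U|$, every pair appearing in this step is good.

We will declare at most one vertex of the run to be \emph{exceptional}, and prove that the sum of $\varepsilon_v$ over the run, without $v_0$ and the exceptional vertex, has conditional expectation at most $10\tau$.

Let $\cP$ be the set of induced paths $p=(v_0,\dots,v_j)$, $j\ge0$, such that $v_1,\dots,v_j$ lie in $U'$ and have no neighbour in $C'-v_0$. Every initial segment of the run belongs to $\cP$. Write $q\succeq p$ if $p$ is an initial segment of $q$, and $q\succ p$ if also $q\ne p$. Put $\gamma(p)=s_{v_1}\cdots s_{v_j}$ and
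\[
a(p)=\gamma(p)\,|Z(U'\setminus N(A'\cup p))|,\qquad b(p)=\gamma(p)\,|Z(U'\setminus N(B'\cup p))|.
\]
The event that the run equals $p$ and $v_j$ has no child is $\B(C'\cup p,U'\setminus N(p))$. By \eqref{FM} and \eqref{refine}, its $W_{\sigma'}$-weight is at least $a(p)b(p)$. These events are disjoint, so
\begin{equation}\label{stop}
\sum_{p\in\cP}a(p)b(p)\le M(\sigma').
\end{equation}

For $j\ge1$ let $p^-=(v_0,\dots,v_{j-1})$, $s(p)=s_{v_j}$ and $t(p)=t_{v_j}$. Let $g(p)=a(p)b(p^-)$ if $v_j$ has the colour of $A'$ in $C'\cup p$, and let $g(p)=a(p^-)b(p)$ otherwise. The event that the run begins with $p$ is $\B(C'\cup p,U'\setminus N(p^-))$. Denote its $W_{\sigma'}$-weight by $f(p)$. We have $\gamma(p)^2|F(C'\cup p,U'\setminus N(p^-))|=s(p)g(p)$, so \eqref{good} and \eqref{refine} give
\begin{equation}\label{flow}
s(p)g(p)\le f(p)\le2s(p)g(p).
\end{equation}

Still assuming $j\ge1$, consider the pair $\sigma_p=(\{v_j\},U'\setminus N(A'\cup p^-))$. For every $q\succeq p$, the path $q\setminus p^-$ belongs to $\B(\sigma_p)$ and has $W_{\sigma_p}$-weight $a(q)^2/\gamma(p)^2$. Applying \eqref{good} to $\sigma_p$, and then to the analogous pair with $B'$, we get
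\begin{equation}\label{energy}
\sum_{q\succeq p}a(q)^2\le2s(p)a(p)a(p^-),\qquad\sum_{q\succeq p}b(q)^2\le2s(p)b(p)b(p^-).
\end{equation}

The one-vertex extensions of a path end in distinct neighbours of its last vertex. So by \eqref{tau} and the Cauchy-Schwarz inequality, for every $p\in\cP$ and all non-negative functions $\varphi,\psi$ on $\cP$,
\begin{equation}\label{CSineq}
\sum_{q\succ p}t(q)\varphi(q)\psi(q^-)\le\tau\Bigl(\sum_{q\succeq p}\varphi(q)^2\Bigr)^{1/2}\Bigl(\sum_{q\succeq p}\psi(q)^2\Bigr)^{1/2}.
\end{equation}

Call a path $p\neq(v_0)$ \emph{heavy} if $g(p)^2>a(p)b(p)a(p^-)b(p^-)$, and \emph{light} otherwise. Let $\cP_0$ be the set of heavy paths with no heavy proper initial segment. The run begins with at most one member of $\cP_0$; if it does, the last vertex of that member is the exceptional one. In particular $\sum_{p\in\cP_0}f(p)\le M(\sigma')$.

By \eqref{CSineq} with $p=(v_0)$ and $\varphi=\psi=\sqrt{ab}$, and by \eqref{stop},
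\[
\sum_{q\text{ light}}t(q)g(q)\le\tau M(\sigma').
\]
For $p\in\cP_0$ we use $g(q)\le a(q)b(q^-)+a(q^-)b(q)$, followed by \eqref{CSineq}, \eqref{energy} and \eqref{flow}:
\[
\sum_{q\succ p}t(q)g(q)\le4\tau s(p)\sqrt{a(p)a(p^-)b(p)b(p^-)}\le4\tau s(p)g(p)\le4\tau f(p).
\]
Every $q\notin\cP_0$ other than $(v_0)$ is light or properly extends a member of $\cP_0$. Therefore the conditional expectation in question is
\[
\frac1{M(\sigma')}\sum_{\substack{q\succ(v_0)\\ q\notin\cP_0}}f(q)\frac{t(q)}{s(q)}\le\frac2{M(\sigma')}\sum_{\substack{q\succ(v_0)\\ q\notin\cP_0}}t(q)g(q)\le2(\tau+4\tau)=10\tau .
\]

\medskip\noindent\emph{Step 3: summation.} The probabilities of all the initial sequences considered in Step 2 add up to the expected number of runs, which is at most $14k$. So the vertices handled in Step 2 contribute at most $140k\tau$ to \eqref{task}. The remaining ones are the non-plain vertices, the first vertices of the runs and the exceptional vertices. By Lemma~\ref{runs} there are at most $42k$ of them. By \eqref{squares} and the Cauchy-Schwarz inequality they contribute at most $\sqrt{42k\cdot8k\tau^2}\le19k\tau$. The total is at most $159k\tau<1/4$, which proves \eqref{task}.
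\end{proof}

We combine Proposition~\ref{tube} with Lemma~\ref{sector} by means of an analytic disc, as in the usual proof of Bochner's tube theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
By these two results and complex conjugation, we may assume $\alpha>0$ and $\tau>0$. Put $\beta=1/(640k\tau)$, and define the entire function
\[
\Phi(a,b)=I\Bigl(G,\bigl(e^a(\Re w_v+b\Im w_v)^2\bigr)_{v\in V}\Bigr).
\]
We have to show that $\Phi(i\alpha,i)\ne0$. We know that $\Phi(a,b)\ne0$ in two cases:
\begin{enumerate}
\item[(i)] $b$ is real and $|\Im a|<\pi/k$, by Lemma~\ref{sector};
\item[(ii)] $a\in(-\infty,0]$ and $|\Im b|\le\beta$, by Proposition~\ref{tube}.
\end{enumerate}
The hypothesis says that $\beta(1-k\alpha/\pi)/2>1$. Choose $\alpha'\in(\alpha,\pi/k)$ with $\beta(1-\alpha/\alpha')/2>1$. In the strip $0<\Im a<\alpha'$, the harmonic measure of $(-\infty,0)$ seen from $i\alpha$ is $(1-\alpha/\alpha')/2$. Hence for large $L$, the harmonic measure of $(-L,0)$ seen from $i\alpha$ in the rectangle $|\Re a|<L$, $0<\Im a<\alpha'$ is greater than $1/\beta$.

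Let $a(\zeta)$ map the unit disc conformally onto this rectangle, with $a(0)=i\alpha$. It extends to a homeomorphism of the closures. The arc corresponding to $(-L,0)$ has normalized length greater than $1/\beta$. So there is a smooth function on the unit circle which is supported in this arc, takes values in $[0,\beta]$ and has mean $1$. It is the boundary value of $\Im b(\zeta)$, where $b$ is holomorphic in the disc, continuous on its closure, and $b(0)=i$.

By (i) and (ii), none of the functions $\zeta\mapsto\Phi(a(\zeta),sb(\zeta))$, $0\le s\le1$, vanishes on the unit circle. By the argument principle they all have the same number of zeros in the disc. For $s=0$ this number is $0$, by (i). Taking $s=1$ and $\zeta=0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{width}]
The lower bound follows from Proposition~\ref{tube}. For the upper bound with $k=1$, give weight $-1$ to one vertex and $0$ to the others.

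Let $k\ge2$, and let $H\in\B$ have colour classes $A,B$ with $|A|-|B|=k$. A spanning tree of $H$ has $2|A|-k-1$ edges, each with exactly one end in $A$. So $A$ contains a set $L$ of $k+1$ leaves, and $H_0=H-L$ is connected. Put $\theta=\pi/(k+1)$ and $z=(2\cos\theta)^{k+1}$, and let $R>0$. Give each $v\in H_0$ the weight $R^{\deg_{H_0}(v)}$, and multiply the weight of one vertex of $B$ by $z$. Give weight $\mu$ to the vertices of $L$, and weight $0$ to the vertices outside $H$. The only independent sets of $H_0$ covering all its edges are $A\setminus L$ and $B$. Hence
\[
\lim_{R\to\infty}R^{-|E(H_0)|}I(G,\bx)=(1+\mu)^{k+1}+z,
\]
locally uniformly in $\mu$. The limit vanishes at $\mu=e^{2i\theta}$. By Hurwitz's theorem we obtain:
\begin{enumerate}
\item[$(*)$] $I(G,\bx)$ has zeros in which every weight is either non-negative or equal to a number $\mu$, and $\mu$ can be taken arbitrarily close to $e^{2\pi i/(k+1)}$.
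\end{enumerate}
In particular $r(G)\le\sin\theta$.

For the last statement, note that complete binary trees have unbounded imbalance, and that deleting a leaf lowers the imbalance by at most one. So there is a tree $T$ of imbalance $k$ with degrees at most $3$. Let $m=\lfloor(\Delta+1)/4\rfloor\ge(\Delta+1)/7$. Replace each vertex of $T$ by a clique of size $m$, and each edge by a complete join. The resulting graph $G$ has degrees at most $4m-1\le\Delta$. Its imbalance is $k$, since a member of $\B$ with two vertices in one of these cliques is a single edge. Dividing each weight on $T$ equally among the vertices of its clique preserves the value of the independence polynomial. Hence
\[
r(G)\le\frac{r(T)}{\sqrt m}\le\frac{\pi\sqrt7}{(k+1)\sqrt{\Delta+1}}\le\frac9{k\sqrt{\Delta+1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
Theorem~\ref{width} shows that (c) implies (b), and clearly (b) implies (a). Assume (a). The zero-free set contains a disc around $1$, so by $(*)$ the imbalance is at most some $k$. In particular there is no induced $K_{1,k+2}$. The set also contains a disc around $0$. Weight $-1/\omega$ on a clique of size $\omega$ and $0$ elsewhere is a zero, so the clique number is bounded. By Ramsey's theorem the degrees are bounded too.

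Now let $G$ be $S_{1,1,\ell}$-free with degrees at most $\Delta$, and let $H\in\B$. If $H$ is a path or a cycle, its colour classes differ in size by at most $1$. Otherwise $H$ contains an induced claw $K$. Suppose that some vertex has distance $\ell+1$ from $K$ in $H$, and let $u_1,\dots,u_{\ell+1}$ be the vertices outside $K$ of a shortest path from $K$ to it. If $u_1$ has only one neighbour in $K$, we get an induced $S_{1,1,\ell}$ with the same centre as $K$. Otherwise, as $H$ is bipartite, $u_1$ is adjacent to two leaves of $K$, and we get one with centre $u_1$. So every vertex of $H$ is within distance $\ell$ of $K$, and $|H|\le4(\Delta+1)^\ell$. Thus the imbalance is bounded.
\end{proof}

\section{Graphs without a subdivided claw}

Here small separators take over the role of the plain vertices. Put $m=2(\ell+1)\Delta$.

\begin{Lem}\label{sep}
Let $H$ be a connected bipartite $S_{\ell,\ell,\ell}$-free graph with degrees at most $\Delta$, and let $K\subseteq H$ be non-empty and connected. There is a connected set $K'\supseteq K$, contained in the ball of radius $\ell$ around $K$, such that at most $m$ vertices of $H\setminus K'$ have a neighbour in $K'$.
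\end{Lem}

\begin{proof}
An \emph{arm} is an induced path on $\ell+1$ vertices in $H-K$ whose first vertex, and no other, has a neighbour in $K$. Take a maximal family of disjoint arms with no edges between them.

Suppose that it contains three arms, with first vertices $u_1,u_2,u_3$. Let $T$ be a minimal connected subset of $K\cup\{u_1,u_2,u_3\}$ containing these three vertices. If $T$ had a $2$-connected block, this block would have at least four vertices. Each $u_i$ reaches the block at a unique vertex, and deleting a fourth vertex of the block would leave the $u_i$ in one component. So $T$ is a tree, and its leaves are among the $u_i$. Together with the three arms it induces a subdivided claw with all legs of length at least $\ell$, which is impossible.

So the family has at most two arms. Let $S_0$ be the set of vertices outside $K$ with a neighbour on one of them. Then $S_0$ contains these arms, and $|S_0|\le m$. Let $K'$ be the component of $H-S_0$ containing $K$. If a vertex had distance $\ell+1$ from $K$ in $K'$, a shortest path to it would give a further arm, contrary to maximality.
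\end{proof}

\begin{proof}[Proof of Theorem~\ref{long}\textup{(a)}]
We take $c\le1$, so that $\Re x_v>0$. We prove by induction on $|U|$ that a pair $\sigma=(C,U)$ is good whenever at most $m$ vertices of $C$ have a neighbour in $U$. By Lemma~\ref{nonzero} this is enough. Assume $M(\sigma)>0$. Since $\delta_v\le c\rho^{-m/2}$, by \eqref{goal} it suffices to show that $\E|H\setminus C|\le c_0\rho^{m/2}$, where $c_0$ depends only on $\ell$ and $\Delta$.

For $H\in\B(\sigma)$ let $H_i$ be the ball of radius $i$ around $C$ in $H$, and let $h(H)$ be the least $i$ with $H_i=H$. For $i\ge1$ we have
\[
|H_i\setminus H_{i-1}|\le D:=m\Delta^{\ell+1}.
\]
For $i\le\ell+1$ this follows from the assumption on $\sigma$. For larger $i$, Lemma~\ref{sep} with $K=H_{i-\ell-1}$ shows that $H_i\setminus H_{i-1}$ lies within distance $\ell$ of a set of at most $m$ vertices. Consequently $|H\setminus C|\le Dh(H)$.

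Fix $i\ge1$. For each $H$ with $h(H)\ge i$, choose $K'$ by Lemma~\ref{sep} with $K=H_i$. Let $S$ be the set of vertices of $H\setminus K'$ with a neighbour in $K'$, and split it as $S_1\cup S_2$ according to the colours in $K'\cup S$. Then $H\in\B(\sigma')$, where $\sigma'=(K'\cup S,U\setminus N[K'])$. This pair refines $\sigma$, and its second member is smaller than $U$. Among the vertices of $K'\cup S$, only those of $S$ can have a neighbour in $U\setminus N[K']$. So $\sigma'$ is good by induction. By \eqref{good} and \eqref{refine}, the $W_\sigma$-weight of $\B(\sigma')$ is at most
\begin{multline*}
2\,|\bx^{(K'\cup S)\setminus C}|\,|Z(U\setminus N[K'\cup S_1])|\,|Z(U\setminus N[K'\cup S_2])|\\
=2\sqrt{|\bx^S|\,W_\sigma(K'\cup S_1)\,W_\sigma(K'\cup S_2)}\\
\le\rho^{m/2}\bigl(W_\sigma(K'\cup S_1)+W_\sigma(K'\cup S_2)\bigr).
\end{multline*}

Each of the graphs $H'=K'\cup S_j$ satisfies $H_i\subseteq H'\subseteq H_{i+\ell+1}$. Hence $H'_i=H_i$ and $i\le h(H')\le i+(\ell+1)D$. Given $i$ and $H'$, the sets $K'\setminus H'_i$ and $S$ lie within distance $\ell+1$ in $G$ of $H'_i\setminus H'_{i-1}$, which has at most $D$ elements. So at most $c_1=c_1(\ell,\Delta)$ triples $(K',S,j)$ give the same $H'$. Summing over the distinct $(K',S)$ that occur, we obtain
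\[
\mathbb P\bigl(h(H)\ge i\bigr)\le c_1\rho^{m/2}\,\mathbb P\bigl(i\le h(H)\le i+(\ell+1)D\bigr).
\]
Summing over $i\ge1$ gives $\E\,h(H)\le c_1((\ell+1)D+1)\rho^{m/2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{long}\textup{(b)}]
Let $d=\lfloor\Delta/2\rfloor-1\ge5$. Consider the graphs $G_0=dK_1$, $G_1=(d+1)K_1$ and $G_2=(d-1)K_1\cup K_2$, and put $y_j=I(G_j,x)-1$. The leading terms of $y_0,y_1,y_2$ are $x^d$, $x^{d+1}$ and $2x^d$. Let $q$ be an integer tending to infinity. For $x\ge2^{q-1}$ we have
\[
y_1y_0^{q-1}y_2^{-q}=2^{-q}x\,(1+O(q/x)),
\]
so the left hand side equals $1$ at some real point $\rho\sim2^q$. Let $n=\lfloor\rho^{d/2-2}\rfloor$.

Take a cycle $v_1\dots v_{2qn}$. Replace $v_j$ by $G_2$ if $j$ is even, by $G_1$ if $j\equiv1\pmod{2q}$, and by $G_0$ otherwise. Join consecutive parts completely. The resulting graph $G$ has degrees at most $2d+2\le\Delta$. Since $S_{1,2,2}$ has no non-trivial module, an induced copy of it would lie in one part or meet every part at most once. In both cases its degrees would be at most $2$. So $G$ is $S_{1,2,2}$-free.

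Let $Y_j\in\{y_0,y_1,y_2\}$ be the polynomial of the $j$th part, and let $Y_X=\prod_{v_j\in X}Y_j$. Then $I(G,x)=\sum_XY_X(x)$, where $X$ runs over the independent sets of the cycle. Let $X_0$ and $X_1$ be the sets of even and odd vertices. We show that these two terms dominate near $\rho$.

Put $\mu_0=\rho^{d/2}$ and $\mu_j=Y_j(\rho)/\mu_{j-1}$. By the choice of $\rho$, this sequence has period $2q$. Uniformly for $1\le j\le q$ we have
\[
\mu_{2j-1}\sim2^{1-j}\rho^{d/2+1},\qquad\mu_{2j}\sim2^j\rho^{d/2-1},
\]
so all $\mu_j$ are at least $\rho^{d/2-1}$ for large $q$. Let $J(X)$ be the set of $j$ such that $X$ contains neither $v_j$ nor $v_{j+1}$, with indices taken cyclically. Then $|J(X)|=2(qn-|X|)$ and
\[
\frac{Y_X(\rho)}{Y_{X_0}(\rho)}=\prod_{j\in J(X)}\mu_j^{-1}.
\]
If $X\notin\{X_0,X_1\}$, then $J(X)$ is non-empty and determines $X$.

Now let $x=\rho e^{\zeta/n}$ with $|\zeta|\le4$. Since $xY_j'(x)/Y_j(x)=\deg Y_j+O(1/\rho)$, we have
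\[
\frac{Y_X(x)}{Y_{X_0}(x)}=\exp\Bigl((\deg Y_X-\deg Y_{X_0})\frac\zeta n+O(q/\rho)\Bigr)\prod_{j\in J(X)}\mu_j^{-1}.
\]
The difference of the degrees lies between $-d|J(X)|/2$ and $n$, and it equals $n$ for $X=X_1$. For large $q$ the exponential therefore has modulus at most $e^52^{|J(X)|}$. So the sets $X\notin\{X_0,X_1\}$ contribute at most
\[
e^5\bigl((1+2\rho^{1-d/2})^{2qn}-1\bigr)=O(q/\rho)
\]
in modulus. Hence $I(G,x)/Y_{X_0}(x)\to1+e^\zeta$ uniformly for $|\zeta|\le4$. By Hurwitz's theorem, $I(G,x)$ has a root $z=\rho e^{\zeta/n}$ with $\zeta\to i\pi$. It satisfies $|z|\sim\rho$ and $\arg z\sim\pi\rho^{2-d/2}$. Since $d/2-2\ge(\Delta-11)/4$, the proof is complete.
\end{proof}

\end{document}
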